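# Wronskians and secants of rational normal curves

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\phi_r$ be the gradient map of the secant hypersurface $\operatorname{Sec}_rC$ of a rational normal curve $C\subset\mathbb P^{2r}$. J. Nogueira proved that $\phi_r$ has the same projective degrees as the map given by the maximal minors of an $r\times(r+2)$ Hankel matrix, and that its topological degree is the Catalan number $\frac1{r+1}\binom{2r}{r}$. We give a short, self-contained proof of both statements. It consists of evaluating one determinant in two bases and applying Bézout's theorem. In a separate section we compute all the projective degrees of $\phi_r$ and the Schwartz-MacPherson class of the hypersurface, confirming Nogueira's conjectural formulas.

**Keywords:** Gradient maps. Hankel determinants. Wronskians. Characteristic classes.

## Introduction

The partial derivatives of the equation of a projective hypersurface define a rational map, its *gradient map*. The projective degrees of this map determine the Schwartz-MacPherson class of the hypersurface [Alu03]. The last of them tells whether the hypersurface is *homaloidal*, that is, whether the map is birational.

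For a rational normal curve $C\subset\mathbb P^{2r}$, the variety $\operatorname{Sec}_rC$ is the hypersurface defined by the Hankel determinant
$$f=\det(x_{i+j})_{0\le i,j\le r}.$$
Let $\phi_r\colon\mathbb P^{2r}\dashrightarrow\mathbb P^{2r}$ be its gradient map, and let $\psi_r$ be the map given by the maximal minors of
$$H(x)=(x_{i+j})_{0\le i\le r-1,\ 0\le j\le r+1}.$$
M. Mostafazadehfard and A. Simis [MS16] conjectured that $\phi_r$ is not birational for $r\ge2$. The main result of Nogueira's thesis [Nog20, Teorema 3.7 and Corolário 3.9] is the following stronger statement.

**Theorem 1.4.** *For every $r\geq1$, the maps $\phi_r$ and $\psi_r$ have the same projective degrees, and $\deg(\phi_r)=\frac1{r+1}\binom{2r}r$.*

The proof in [Nog20] factors $\phi_r$ through a Grassmannian. It relies on Semple's theorem that $\psi_r$ is birational [Sem31], on the formulas of [MS16] for the partial derivatives in terms of minors, on an induction with the Plücker relations, and on the known degree of the Grassmannian.

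The Catalan number had been obtained earlier, as a maximum likelihood degree, by M. Michałek, B. Sturmfels, C. Uhler and P. Zwiernik [MSUZ16, Proposition 7.4]. They identify inverse Hankel matrices with Bézout matrices, study the resulting projection in Plücker coordinates, and again use the degree of the Grassmannian. R. Cunha, M. Mostafazadehfard, Z. Ramos and A. Simis [CMRS20, Theorem 4.8] proved that $f$ is not homaloidal, also by means of the Plücker relations.

In Section 1 we keep the factorization and do without all of these inputs. The point is that **the gradient of $f$, read as a polynomial in one variable, is the Wronskian of the kernel of $H(x)$**. The projection from the Grassmannian then has no base points, because independent polynomials have nonzero Wronskian. Its degree comes out directly as
$$\frac{(2r)!}{r!\,(r+1)!}.$$
The numerator is the Bézout number of equations of degrees $1,2,\dots,2r$, and the denominator counts the orderings of the roots of two polynomials.

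The ingredients have classical sources. In the language of orthogonal polynomials, Lemma 1.1 is a form of the confluent Christoffel-Darboux formula [Sze75, §3.2]; see also B. Leclerc's identities between Wronskians and Hankel determinants [Lec98]. The Wronski map and its degree go back to [EH83] and [Gol91], and the homogeneity used in Lemma 1.3 is the grading exploited in [MTV09]. Our contribution is to bring these ideas to bear on $\phi_r$, with direct proofs of a few lines each.

Section 2 is not needed for Theorem 1.4. There we prove Conjecture A of [Nog20], of which we know no earlier proof.

**Theorem 2.2.** *For $0\le i\le 2r$, the $i$-th projective degree of $\phi_r$ is*
$$d_i(\phi_r)=\sum_{k=0}^{r}\frac1{k+1}\binom{2k}{k}\binom rk\binom k{i-k},$$
*and the coefficient of $[\mathbb P^i]$ in $c_{\rm SM}(\mathbb P^{2r}\setminus\operatorname{Sec}_rC)$ is $\binom r{\lfloor i/2\rfloor}\binom r{\lceil i/2\rceil}$.*

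## Notation and conventions

The ground field is $\mathbb C$, and $r\ge1$. We put $\mathcal C_k=\frac1{k+1}\binom{2k}k$.

We write $V_d$ for the space of polynomials of degree at most $d$ in one variable $s$. A vector $x=(x_0,\dots,x_{2r})$ is regarded as the linear form on $V_{2r}$ with $x(s^k)=x_k$.

A *pencil* is a two-dimensional subspace. The Grassmannian $\mathbb G_r$ of pencils in $V_{r+1}$ is irreducible of dimension $2r$. We denote its Plücker hyperplane class by $\sigma$, and the hyperplane class of the source $\mathbb P^{2r}$ by $h$.

The *projective degrees* of $\varphi\colon\mathbb P^{2r}\dashrightarrow\mathbb P^N$ are the numbers
$$d_i(\varphi)=\int_X h^{2r-i}\ell^{\,i},$$
where $X\to\mathbb P^{2r}$ is any projective birational morphism on which $\varphi$ becomes regular, and $\ell$ is the pullback of the hyperplane class of $\mathbb P^N$. By the projection formula they do not depend on $X$.

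## 1. The gradient map

### 1.1 The gradient as a Wronskian

The matrix $H(x)$ represents the linear map
$$V_{r+1}\to\mathbb C^r,\qquad u\mapsto\big(x(u),x(su),\dots,x(s^{r-1}u)\big).$$
Let $K_x$ be its kernel. When $H(x)$ has rank $r$, this is a pencil whose Plücker coordinates are the maximal minors of $H(x)$, up to sign and order. Thus $\psi_r$ is the map
$$\psi_r\colon\mathbb P^{2r}\dashrightarrow\mathbb G_r,\qquad x\mapsto K_x.$$
We identify the target of $\phi_r$ with $\mathbb P(V_{2r})$ by collecting the partial derivatives in the polynomial
$$F_x(s)=\sum_{k=0}^{2r}\frac{\partial f}{\partial x_k}(x)\,s^k.$$

**Lemma 1.1.** *If $H(x)$ has rank $r$ and $K_x=\langle p,q\rangle$, then $F_x$ is a nonzero constant multiple of $pq'-p'q$.*

*Proof.* Fix $t\in\mathbb C$ and put $y_k=x((s-t)^k)$. The change of basis from the powers of $s$ to the powers of $s-t$ has determinant $1$, so $f(x)=\det(y_{i+j})_{0\le i,j\le r}$.

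The number $F_x(t)$ is the derivative of $f$ at $x$ in the direction $(1,t,\dots,t^{2r})$, which is the linear form $u\mapsto u(t)$. Adding $\varepsilon$ times this form to $x$ adds $\varepsilon$ to $y_0$ and fixes the other $y_k$. Hence $F_x(t)$ is the cofactor of the corner entry:
$$F_x(t)=\det(y_{i+j+2})_{0\le i,j\le r-1}.$$

Now consider the linear map
$$V_{r+1}\to\mathbb C^{r+2},\qquad u\mapsto\big(u(t),\,u'(t),\,H(x)u\big).$$
In the basis $1,s-t,\dots,(s-t)^{r+1}$, and in a basis $p,q,u_1,\dots,u_r$ chosen independently of $t$, its matrices are respectively
$$\begin{pmatrix}1&0&0\\0&1&0\\ *&*&A\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}p(t)&q(t)&*\\p'(t)&q'(t)&*\\0&0&B\end{pmatrix}.$$
Here $A=\big(x(s^i(s-t)^{j+2})\big)_{0\le i,j\le r-1}$. Row operations of determinant $1$ replace $s^i$ by $(s-t)^i$, so $\det A=F_x(t)$. The block $B$ is invertible and independent of $t$. The determinant of the change between the two bases is also independent of $t$. Comparing determinants gives the lemma. ∎

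If $p,q\in V_{r+1}$ are independent, then $pq'-p'q$ lies in $V_{2r}$, and it is nonzero because $q/p$ is not constant. Its coefficients are linear in $p\wedge q$. So the *Wronski map*
$$\omega\colon\mathbb G_r\to\mathbb P(V_{2r}),\qquad\langle p,q\rangle\mapsto[\,pq'-p'q\,]$$
is a morphism, and it pulls the hyperplane class back to $\sigma$. Lemma 1.1 says that
$$\phi_r=\omega\circ\psi_r.\tag{1}$$

### 1.2 Degrees of the two factors

**Lemma 1.2.** *The map $\psi_r\colon\mathbb P^{2r}\dashrightarrow\mathbb G_r$ is birational.*

*Proof.* Consider the points $x$ such that $H(x)$ has rank $r$ and the products $K_x\cdot V_{r-1}$ span a hyperplane of $V_{2r}$. They form an open set, since $2r$ is the largest possible dimension of this span. The set contains the point whose only nonzero coordinate is $x_r$: there $K_x=\langle1,s^{r+1}\rangle$, and the products give every monomial except $s^r$.

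On this open set the hyperplane is $\ker x$, so $K_x$ determines $x$ up to a scalar. Thus $\psi_r$ is generically injective between irreducible varieties of dimension $2r$, and is therefore birational. ∎

**Lemma 1.3.** *The map $\omega$ has degree $\mathcal C_r$.*

*Proof.* A general pencil is complementary to $V_{r-1}$. It therefore has a unique basis $p,q$ with $p-s^r$ and $q-s^{r+1}$ in $V_{r-1}$. Write
$$p=\prod_{i=1}^r(s-\alpha_i),\qquad q=\prod_{j=0}^r(s-\beta_j),\qquad\sum_j\beta_j=0.$$
The tuples $(\alpha,\beta)$ form a vector space $E$ of dimension $2r$. The map $E\to\mathbb G_r$ has degree $r!\,(r+1)!$, the number of orderings of the roots. Its composite with $\omega$ is given by
$$pq'-p'q=s^{2r}+w_1s^{2r-1}+\dots+w_{2r},$$
where $w_k$ is a form of degree $k$ on $E$.

Suppose all the $w_k$ vanish at $(\alpha,\beta)$. Choose a basis of the pencil with vanishing orders $m<n\le r+1$ at $s=0$. Its Wronskian vanishes there to order exactly $m+n-1$, so $m+n-1=2r$ and $(m,n)=(r,r+1)$. The pencil is then $\langle s^r,s^{r+1}\rangle$, and $(\alpha,\beta)=0$.

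Consequently a system $w_k=c_k$ $(1\le k\le 2r)$ has no solutions at infinity. By Bézout's theorem it has $1\cdot2\cdots(2r)$ solutions, which are simple for general $c$. Hence $r!\,(r+1)!\,\deg(\omega)=(2r)!$. ∎

### 1.3 Projective degrees

Let $\Gamma\subset\mathbb P^{2r}\times\mathbb G_r$ be the closure of the graph of $\psi_r$.

**Theorem 1.4.** *For every $r\geq1$, the maps $\phi_r$ and $\psi_r$ have the same projective degrees, and $\deg(\phi_r)=\mathcal C_r$. In particular, $\operatorname{Sec}_rC$ is not homaloidal for $r\ge2$.*

*Proof.* By (1), both maps are regular on $\Gamma$, and both pull the hyperplane class back to $\sigma$. Therefore
$$d_i(\phi_r)=\int_\Gamma h^{2r-i}\sigma^i=d_i(\psi_r).\tag{2}$$
By (1) and Lemmas 1.2 and 1.3, $\deg(\phi_r)=\deg(\omega)=\mathcal C_r$, which exceeds $1$ for $r\ge2$. ∎

**Example 1.5.** For $r=2$, take $p=s^2+a_1s+a_2$ and $q=s^3+b_2s+b_3$. Then
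$$pq'-p'q=s^4+2a_1s^3+(3a_2-b_2)s^2-2b_3s+(a_2b_2-a_1b_3).$$
Prescribing this polynomial fixes $a_1$ and $b_3$, expresses $b_2$ in terms of $a_2$, and leaves one quadratic equation for $a_2$. So $\deg(\phi_2)=2$. □

We also recover [Nog20, Corolário 3.10].

**Corollary 1.6.** *For $r\ge2$, the singular scheme of $\operatorname{Sec}_rC$ and the variety $\operatorname{Sec}_{r-1}C$ have the same Segre class in $A_*\mathbb P^{2r}$.*

*Proof.* The first is the base scheme of $\phi_r$. The second is the base scheme of $\psi_r$, since its ideal is generated by the maximal minors of $H(x)$ [IK99, §1.3]. For a map given by forms of degree $r$, the Segre class of the base scheme is $1-\sum_i d_ih^i(1+rh)^{-i-1}$ [Alu03, Proposition 3.1]. Apply (2). ∎

## 2. Nogueira's conjecture

By (2), all the projective degrees can be read from the class of $\Gamma$. We compute this class by showing that the equations $x(K\cdot V_{r-1})=0$ cut out $\Gamma$ with no excess component.

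### 2.1 The class of the graph

Let $S$ be the tautological subbundle on $\mathbb G_r$. Then $\sigma=c_1(S^*)$, and we put $\tau=c_2(S^*)$.

**Proposition 2.1.** *In $\mathbb P^{2r}\times\mathbb G_r$ we have $[\Gamma]=(h^2+h\sigma+\tau)^r$.*

*Proof.* Let $Z$ be the scheme of pairs $(x,K)$ with $x(K\cdot V_{r-1})=0$. It contains $\Gamma$, and it is the zero scheme of a section of the rank $2r$ bundle $(\mathcal O(1)\otimes S^*)^{\oplus r}$. So every component of $Z$ has dimension at least $2r$.

Regard $V_d$ as the space of binary forms of degree $d$. Write a pencil as $K=g\langle p,q\rangle$, where $\deg g=e\le r$ and $p,q$ are coprime of degree $r+1-e$. The pencils with a given $e$ form a family of dimension at most $e+2(r-e)=2r-e$.

The solutions $u,v\in V_{r-1}$ of $up+vq=0$ are the pairs $(mq,-mp)$ with $m\in V_{e-2}$, where $V_d=0$ for $d<0$. Hence the fibre of $Z$ over $K$ is a projective space of dimension $\max(e-1,0)$. The part of $Z$ with $e\ge1$ thus has dimension at most $2r-1$ and contains no component. Over the open set $e=0$, the $2r$ linear equations on $x$ are independent, so $Z\to\mathbb G_r$ is an isomorphism there.

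It follows that $Z$ is irreducible, generically reduced and of dimension $2r$, whence $[Z]=[\Gamma]$. On a smooth variety, a zero scheme of the expected dimension represents the top Chern class [Ful84, Proposition 14.1]. Here that class is $c_2(\mathcal O(1)\otimes S^*)^r=(h^2+h\sigma+\tau)^r$. ∎

### 2.2 Formulas

Put $U_r=\mathbb P^{2r}\setminus\operatorname{Sec}_rC$. We use Aluffi's formula [Alu03, Theorem 2.1]: if a hypersurface $X\subset\mathbb P^n$ has a gradient map with projective degrees $d_i$, then
$$c_{\rm SM}(\mathbb P^n\setminus X)=\sum_{i=0}^n d_i(-h)^i(1+h)^{n-i}.\tag{3}$$

**Theorem 2.2.** *For every $r\ge1$,*
$$\sum_{i=0}^{2r}d_i(\phi_r)\,y^i=\sum_{k=0}^r\binom rk\,\mathcal C_k\,y^k(1+y)^k\tag{4}$$
*and*
$$c_{\rm SM}(U_r)=\sum_{i=0}^{2r}\binom r{\lfloor i/2\rfloor}\binom r{\lceil i/2\rceil}[\mathbb P^i].\tag{5}$$

Taking the coefficient of $y^i$ in (4) gives the formula stated in the Introduction.

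*Proof.* Write $[\Gamma]=\sum_ih^i\gamma_i$ with $\gamma_i\in A^{2r-i}\mathbb G_r$. By (2), $d_i(\phi_r)=\int_{\mathbb G_r}\sigma^i\gamma_i$. Substituting $y\sigma$ for $h$ in Proposition 2.1 therefore gives
$$\sum_id_i(\phi_r)\,y^i=\int_{\mathbb G_r}\big(y(1+y)\sigma^2+\tau\big)^r.$$
The pencils contained in $V_{k+1}$ form the zero scheme of $r-k$ sections of $S^*$, of the expected codimension. So $\tau^{r-k}=[\mathbb G_k]$ and
$$\int_{\mathbb G_r}\sigma^{2k}\tau^{r-k}=\int_{\mathbb G_k}\sigma^{2k}=\mathcal C_k.$$
The last equality is Lemma 1.3 applied to $\mathbb G_k$, and is trivial for $k=0$. The binomial theorem now gives (4).

By (3) and (4),
$$c_{\rm SM}(U_r)=\sum_{k=0}^r\binom rk\,\mathcal C_k\,(-h)^k(1+h)^{2r-2k}.$$
The number $\mathcal C_k=\binom{2k}k-\binom{2k}{k-1}$ is the constant term in $z$ of $(1-z)(z+2+z^{-1})^k$. Hence $c_{\rm SM}(U_r)$ is the constant term of
$$(1-z)\big((1+h)^2-h(z+2+z^{-1})\big)^r=(1-z)(1-hz)^r(1-hz^{-1})^r,$$
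which is
$$\sum_j\binom rj^2h^{2j}+\sum_j\binom rj\binom r{j+1}h^{2j+1}.$$
Since $[\mathbb P^i]=h^{2r-i}$ and $\binom rj=\binom r{r-j}$, this is (5). ∎

**Example 2.3.** For $r=3$, the projective degrees are $1,3,9,17,21,15,5$, and the coefficients of $c_{\rm SM}(U_3)$ are $1,3,9,9,9,3,1$. These agree with the computer calculations in [Nog20]. □
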